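\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,amscd,mathrsfs}
\usepackage[T1]{fontenc}

\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Om}{\Omega}
\newcommand{\tOm}{\widetilde{\Omega}}
\newcommand{\La}{\Lambda}
\newcommand{\tva}{\tilde{\varphi}}
\newcommand{\Eul}{\mathscr{E}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Grass}{Grass}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theointro}{Theorem}
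\renewcommand{\thetheointro}{\Alph{theointro}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Ample cotangent bundles of complete intersections\\ by reduction modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brotbek proved that a general complete intersection in $\bP^N$ of dimension $n$, codimension at least $3n-2$ and multidegree $(e,\dots,e)$ has ample cotangent bundle when $e\gs 2N+3$. We give a short proof of this theorem, which works for $e\gs N+2$. After reduction modulo a prime dividing $e-1$, it consists of one dimension count and one comparison of degrees on a curve. The same idea gives a short proof of the full conjecture of Debarre. We also obtain Brotbek's description of the cohomology of symmetric powers of the cotangent bundle from a single Koszul complex.
\end{abstract}
\tableofcontents

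\section{Introduction}

Complete intersections are a natural place to look for varieties with ample cotangent bundle. Debarre \cite{Deb05} conjectured that \emph{the intersection of $c\gs N/2$ general hypersurfaces of large degrees in $\bP^N$ has ample cotangent bundle.} Write $n=N-c$ for the dimension. Brotbek settled the case $n=2$ in \cite{Bro14}. In \cite{Bro16} he treated every dimension, for $c\gs 3n-2$ and equal degrees $e\gs 2N+3$. His proof first describes certain cohomology groups in terms of the equations. A \v{C}ech computation then produces determinantal symmetric differential forms on deformations of Fermat complete intersections. Finally, their base locus is controlled by rank estimates and by an induction on the coordinate hyperplanes.\\

The whole conjecture was later proved by Xie \cite{Xie18} and by Brotbek and Darondeau \cite{BD18}, whose argument was made effective by Deng \cite{Den20}. The degree bounds in that generality are more than exponential in $N$. Xie also obtained Brotbek's forms directly from Cramer's rule, in any characteristic, and recovered the bound $2N+3$. These proofs still estimate a base locus, separately on each stratum cut out by the coordinate hyperplanes. Coskun and Riedl \cite{CR20} treated $c\gs 2n-2$ by combining a bigness criterion, vector fields on the universal family and a Grassmannian argument. Their bound is much smaller than $2N+3$ when $N$ is large compared with $n$, but not when $c$ is close to $3n-2$.\\

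The purpose of this paper is to show that most of this work disappears in a suitable characteristic. For $x=(x_0,\dots,x_N)$ set $x^{[r]}=(x_0^r,\dots,x_N^r)$. The equations used for the ampleness theorem of \cite{Bro16} can be written $B(x,x^{[r]})=0$, with $B$ a vector-valued bilinear map. If the characteristic divides $r$, the tangent space at $x$ is given by $B(v,x^{[r]})=0$, and the problem becomes one of bilinear algebra. Since ampleness is open in families over $\bZ$, one example in one characteristic is enough. The paper is organized as follows.\\

In Section \ref{SectionAmple} we prove our main result. It contains \cite[Theorem D]{Bro16}, with $N+2$ in place of $2N+3$.

\begin{theointro}\label{ThmAmple}
Let $X\subseteq\bP^N_{\bC}$ be a general complete intersection of dimension $n$, codimension $c\gs 3n-2$ and multidegree $(e,\dots,e)$. If $e\gs N+2$, then $\Om_X$ is ample.
\end{theointro}

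The proof constructs no differential form and uses no cohomological computation, stratification or induction. The example need not even be smooth. We keep from \cite{Bro16} the shape of the equations, the reduction to a single example, and the idea of bounding a degeneracy locus by an incidence variety. Proving a statement over $\bC$ by means of $p$-th powers is a classical strategy, of which \cite{Mor79} is the best known instance. When $r$ is a power of the characteristic, our hypersurfaces are the $q$-bic hypersurfaces, and the formula for their tangent spaces is well known (see \cite{Che23}). We are not aware of an earlier use of it for Debarre's problem.\\

In Section \ref{SectionDebarre} we apply the same reduction to the full conjecture.

\begin{theointro}[Xie, Brotbek--Darondeau]\label{ThmDebarre}
If $2c\gs N$, there is an integer $e_0$ such that, for all $e_1,\dots,e_c\gs e_0$, a general complete intersection of multidegree $(e_1,\dots,e_c)$ in $\bP^N_\bC$ has ample cotangent bundle.
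\end{theointro}

Here the idea of treating $x^{[r]}$ as an independent variable in a bihomogeneous equation comes from \cite{BD18}, the codimension estimate goes back to Benoist \cite{Ben11}, and the use of products to reach all large degrees is due to Xie \cite{Xie18}. Working in characteristic $2$ removes the stratification and the appeal to Nakamaye's theorem made in \cite{BD18}. We do not estimate $e_0$.\\

In Section \ref{SectionCohomology} we turn to the main technical result of \cite{Bro16}, which is Theorem A there. It is no longer needed for ampleness, but it too has a short proof. For $\ell=(\ell_1,\dots,\ell_k)$ we write $|\ell|=\sum\ell_j$ and $S^\ell E=S^{\ell_1}E\otimes\cdots\otimes S^{\ell_k}E$. The bundle $\tOm$ and the maps $\Eul$, $\cdot F_i$ and $\cdot dF_i^{\{j\}}$ are recalled in Section \ref{SectionTilde}.

\begin{theointro}[Brotbek]\label{ThmCohomology}
Let $X\subseteq \bP^N_\bC$ be a smooth complete intersection of dimension $n=N-c$, defined by $F_1,\dots,F_c$ of degrees $e_1,\dots,e_c\gs1$. Let $\ell_1,\dots,\ell_k\gs c$ and $a<|\ell|-k$ be integers. Set $q=n-kc$, $b=(k+1)\sum e_i$ and $\ell'=(\ell_1-c,\dots,\ell_k-c)$. There is a commutative square of injective maps
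$$
\begin{CD}
H^q\big(X,S^\ell\Om_X(a)\big) @>>> H^N\big(\bP^N,S^{\ell'}\Om_{\bP^N}(a-b)\big)\\
@V{\Eul_X}VV @VV{\Eul_{\bP^N}}V\\
H^q\big(X,S^\ell\tOm_X(a)\big) @>{\tva}>> H^N\big(\bP^N,S^{\ell'}\tOm_{\bP^N}(a-b)\big)
\end{CD}
$$
such that, with $\varphi=\tva\circ\Eul_X$,
$$\im\tva=\bigcap_{i=1}^c\Big(\ker(\cdot F_i)\cap\bigcap_{j=1}^k\ker(\cdot dF_i^{\{j\}})\Big)
\qquad\text{and}\qquad \im\varphi=\im\tva\cap\im\Eul_{\bP^N}.$$
\end{theointro}

Koszul resolutions were used by Etesse \cite{Ete22} to give other descriptions of the cohomology of $S^m\Om_X(a)$. We apply one to $\tOm_X$, for which all its terms are sums of line bundles on $\bP^N$.\\

\emph{Notation and conventions:} We write $\bP(E)$ for the bundle of rank one quotients of $E$, and $E$ is ample if $\cO_{\bP(E)}(1)$ is. ``General'' means in a non-empty Zariski open set. Theorems \ref{ThmAmple} and \ref{ThmDebarre} are trivial when $n=0$, so we assume $n\gs1$ in their proofs. We use freely that ampleness of a line bundle on a projective scheme is preserved by finite pull-back, and can be tested after a field extension or on the reduced irreducible components. We also use two classical theorems.
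\begin{itemize}
\item \emph{Openness} \cite[Th\'eor\`eme 4.7.1]{EGA3}. If $Y\to T$ is a proper morphism of noetherian schemes and $L$ is a line bundle on $Y$, the set of $t\in T$ such that $L|_{Y_t}$ is ample is open. No flatness is required.
\item \emph{Kleiman's theorem} \cite{Kle66}. On a projective scheme over an algebraically closed field, the tensor product of a nef line bundle and an ample one is ample.
\end{itemize}

\section{Complete intersections with ample cotangent bundle}\label{SectionAmple}

\subsection{The variety of pointed lines}

Let $K$ be a field and $V=K^{N+1}$. A tangent direction of $\bP^N$ is a point together with a line through it. Thus
$$\Fl:=\bP(\Om_{\bP^N})=\big\{([x],\La)\in\bP^N\times\Grass(2,V)\ :\ x\in\La\big\},\qquad \dim\Fl=2N-1.$$
On $\Fl$, let $\cO(1)$ be the pull-back of $\cO_{\bP^N}(1)$, let $\bL=\cO_{\bP(\Om_{\bP^N})}(1)$, and let $\cS$ be the rank two bundle with fibre $\La$. We write $\bL^m(a)$ for $\bL^{\otimes m}\otimes\cO(a)$. The fibre of $\bL^{-1}$ is the tangent line $\Hom(Kx,\La/Kx)$, so there is an exact sequence
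\begin{equation}\label{Taut}
0\to\bL(1)\to\cS^\vee\to\cO(1)\to0.
\end{equation}
In particular $\bL(2)=\det\cS^\vee$ is the pull-back of the Pl\"ucker bundle, and $\bL(3)$ is ample on $\Fl$.

For a tuple $F=(F_1,\dots,F_c)$ of homogeneous polynomials, consider the closed subscheme
$$P_F=\big\{([x],\La)\in\Fl\ :\ F_j(x)=0\ \text{ and }\ d_xF_j|_\La=0\ \text{ for all } j\big\}.$$
If $F$ defines a smooth complete intersection $X$, then $P_F=\bP(\Om_X)$, and $\Om_X$ is ample exactly when $\bL$ is ample on $P_F$. These constructions make sense over any ring.

\begin{lemma}\label{Lifting}
Suppose that $\bL$ is ample on $P_F$ for one tuple $F$ of multidegree $(e_1,\dots,e_c)$ over one field, of any characteristic. Then a general complete intersection of this multidegree in $\bP^N_\bC$ has ample cotangent bundle.
\end{lemma}
\begin{proof}
Let $T$ be the affine space over $\bZ$ whose coordinates are the coefficients of such tuples. The schemes $P_F$ are the fibres of a projective morphism to $T$. The locus where $\bL$ is ample on the fibre is open and non-empty, so it contains $(g\neq0)$ for some non-zero polynomial $g$ with integer coefficients. A general complex tuple satisfies $g\neq0$, and it defines a smooth complete intersection by Bertini's theorem.
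\end{proof}

\subsection{Statements}

The condition $c\gs3n-2$ is equivalent to $4c\gs3N-2$. Our example is the following.

\begin{theorem}\label{Example}
Suppose that $4c\gs3N-2$ and $r\gs N+1$. Let $K$ be an algebraically closed field whose characteristic is a prime divisor of $r$. Let $B:V\times V\to K^c$ be a general bilinear map and set $F(x)=B(x,x^{[r]})$. Then $\bL^N(-1)$ is nef on $P_F$.
\end{theorem}

\begin{proof}[Proof that Theorem \ref{Example} implies Theorem \ref{ThmAmple}]
Take $r=e-1$, which has a prime divisor since $r\gs N+1\gs2$. The tuple $F$ has multidegree $(e,\dots,e)$. By Kleiman's theorem,
$$\bL^{3N+1}=\big(\bL^N(-1)\big)^{\otimes3}\otimes\bL(3)$$
is ample on $P_F$. Lemma \ref{Lifting} gives the result.
\end{proof}

\subsection{A dimension count}

We need only one property of a general $B$.

\begin{lemma}\label{Count}
With the notation of Theorem \ref{Example}, there are only finitely many triples $([x],\La,\La')$ in $\bP^N\times\Grass(2,V)^2$ such that
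$$x\in\La,\qquad x^{[r]}\in\La'\qquad\text{and}\qquad B(\La,\La')=0.$$
\end{lemma}
\begin{proof}
The triples satisfying the first two conditions form a variety of dimension $N+2(N-1)=3N-2$. For each of them, the third condition defines a linear subspace of codimension $4c$ in $W=\Hom(V\otimes V,K^c)$, because $\dim(\La\otimes\La')=4$. The incidence variety therefore has dimension $\dim W+3N-2-4c\ls\dim W$, and its general fibre over $W$ is finite or empty.
\end{proof}

\subsection{Estimating the degree on curves}

\begin{proof}[Proof of Theorem \ref{Example}]
Since $r=0$ in $K$, we have
$$d_xF(v)=B(v,x^{[r]}).$$
Consider the map of vector bundles
$$\beta:V\otimes\cO\longrightarrow(\cS^\vee)^{\oplus c},\qquad y\longmapsto B(\,\cdot\,,y)|_\La.$$
At a point $([x],\La)$ of $P_F$ its kernel contains $x^{[r]}$. If the kernel is larger than $Kx^{[r]}$, it contains a plane $\La'\ni x^{[r]}$, and $B(\La,\La')=0$. By Lemma \ref{Count} this happens at only finitely many points.

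Let $C$ be the normalization of an integral curve in $P_F$. Pull all bundles back to $C$, and set $h=\deg\cO(1)\gs0$ and $l=\deg\bL$. We must show that $Nl\gs h$. The vector $x^{[r]}$ spans a subbundle $\cO(-r)\subset V\otimes\cO_C$. The quotient $Q$ has rank $N$ and degree $rh$, and $\beta$ induces a map
$$Q\longrightarrow(\cS^\vee)^{\oplus c}.$$
This map is injective at a general point of $C$, hence injective as a map of sheaves.

By \eqref{Taut}, the target has a filtration whose graded pieces are line bundles of degree $h$ or $h+l$. The induced filtration of $Q$ has exactly $N$ non-zero graded pieces, each a subsheaf of one of these line bundles. Hence
$$(N+1)h\ls rh=\deg Q\ls N\max(h,h+l),\qquad\text{so that}\qquad h\ls N\max(0,l).$$
If $l\ls0$ this gives $h=0$, which is impossible because $l+3h=\deg\bL(3)>0$. So $l>0$ and $h\ls Nl$.
\end{proof}

This completes the proof of Theorem \ref{ThmAmple}.

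\begin{remark}
In characteristic zero, for a linear form $s$, one has $d(sZ_i^r)=Z_i^{r-1}(Z_i\,ds+rs\,dZ_i)$. The coefficient of $Z_i^{r-1}$ is then quadratic, and it vanishes along $Z_i=dZ_i=0$ for every $s$. This accounts for the factor $2$ in the bound $2N+3$ and for the induction on the coordinate hyperplanes in \cite{Bro16}. For plane curves, Theorem \ref{ThmAmple} gives the sharp bound $e\gs4$.
\end{remark}

\section{Application to Debarre's conjecture}\label{SectionDebarre}

In this section $2c\gs N$, the field $K$ is algebraically closed of characteristic $2$, and $m=2N-1$.

\subsection{A finiteness lemma}

A bihomogeneous polynomial $G(x,y)$ defines two closed subsets of $\Fl\times\bP^N$, whose points we write $([x],\La,[y])$:
$$Z(G)=\{G(x,y)=0\}\qquad\text{and}\qquad Z'(G)=\{G(x,y)=0,\ d_xG(\,\cdot\,,y)|_\La=0\}.$$
By the Leibniz rule,
\begin{equation}\label{Leibniz}
Z'\Big(\prod_\alpha G_\alpha\Big)=\bigcup_\alpha Z'(G_\alpha)\ \cup\ \bigcup_{\alpha<\alpha'}\big(Z(G_\alpha)\cap Z(G_{\alpha'})\big).
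\end{equation}
Call a \emph{block} a set of the form $Z'(G)$ or $Z(G)\cap Z(H)$, where each polynomial has bidegree $(1,m)$ or $(2,m)$. We consider intersections $Y$ of $c$ blocks. The \emph{type} of $Y$ records the form of each block and the bidegree of each polynomial. There are finitely many types. The sets $Y$ of a given type form a projective family over the vector space of the coefficients of their polynomials. For $t\gs1$, set $M_t=\bL^t(3t)\boxtimes\cO_{\bP^N}(-1)$.

\begin{lemma}\label{Finite}
There is $t\gs1$ such that, for every type, $M_t$ is ample on a general $Y$ of that type.
\end{lemma}
\begin{proof}
We first check that the tuples $(g_1,\dots,g_{2c})$ of forms of degree $m$ with infinitely many common zeros in $\bP^N$ form a set of codimension at least $m+1$. For such a tuple there is a first index $i\ls N$ with $\dim(g_1=\cdots=g_i=0)>N-i$. Then $g_i$ vanishes on a positive-dimensional component of $(g_1=\cdots=g_{i-1}=0)$. Any $m+1$ distinct points impose independent conditions on forms of degree $m$. So, for fixed $g_1,\dots,g_{i-1}$, the form $g_i$ lies in a finite union of subspaces of codimension at least $m+1$, which proves the estimate.

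Now fix a type and a point $([x],\La)\in\Fl$, with $\La=\langle x,v\rangle$. The fibre of $Y$ over this point is cut out by $2c$ forms of degree $m$ in $y$: each block contributes either $G(x,y)$ and $d_xG(\,\cdot\,,y)(v)$, or $G(x,y)$ and $H(x,y)$. Taking $x,v$ as the first two vectors of a basis, one sees that the linear map sending the coefficients to these $2c$ forms is surjective. An infinite fibre over the given point is thus a condition of codimension at least $m+1>\dim\Fl$.

Hence $Y\to\Fl$ is finite for a general $Y$. The pull-back of $\bL(3)$ to such a $Y$ is ample, and so is $M_t$ for all large $t$. Choose one such $Y$ of each type and a $t$ that works for all of them, and apply openness.
\end{proof}

\subsection{Proof of Theorem \ref{ThmDebarre}}

Fix $t$ as in Lemma \ref{Finite} and an even integer $r\gs3t$. Set $d=mr+1$ and $e_0=d^2$. Every $e_j\gs e_0$ can be written $e_j=u_jd+v_j(d+1)$ with $u_j,v_j\in\bN$. Let $G_j$ be a product of $u_j$ polynomials of bidegree $(1,m)$ and $v_j$ polynomials of bidegree $(2,m)$, all the factors of $G_1,\dots,G_c$ being chosen independently and generally. Then
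$$F_j(x)=G_j(x,x^{[r]})$$
has degree $e_j$.

By \eqref{Leibniz}, the set $Y_G=\bigcap_jZ'(G_j)$ is a finite union of intersections of $c$ blocks. None of these intersections uses a factor twice, so each is general of its type. Therefore $M_t$ is ample on each of them, and hence on $Y_G$.

Since $r=0$ in $K$, the differential $d_xF_j$ is the value of $d_xG_j(\,\cdot\,,y)$ at $y=x^{[r]}$. The closed embedding
$$\Fl\to\Fl\times\bP^N,\qquad([x],\La)\mapsto([x],\La,[x^{[r]}])$$
therefore maps $(P_F)_{\rm red}$ into $Y_G$. It pulls $M_t$ back to $\bL^t(3t-r)$, which is thus ample on $P_F$. As $\cO(r-3t)$ is nef, $\bL$ is ample on $P_F$, and Lemma \ref{Lifting} applies.\qed

\section{Cohomology of symmetric powers via a Koszul complex}\label{SectionCohomology}

This section is independent of the previous two, and the ground field is $\bC$. Let $X\subseteq\bP^N$ be a smooth complete intersection defined by $F_1,\dots,F_c$, where we allow $c=0$. We fix $k\gs1$ and keep the notation $q$, $b$, $\ell'$ of Theorem \ref{ThmCohomology}. Symmetric powers and cohomology groups of negative degree are zero, and $\delta_1,\dots,\delta_k$ is the standard basis of $\bZ^k$.

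\subsection{Tilde forms and the Euler contraction}\label{SectionTilde}

Let $\tOm_{\bP^N}=\bigoplus_{i=0}^N\cO_{\bP^N}(-1)\,dZ_i$. Each $dF_i$ is a section of $\tOm_{\bP^N}(e_i)$, and these sections are linearly independent at every point of $X$. The bundle $\tOm_X$ is the quotient of $\tOm_{\bP^N}|_X$ by the subbundle they span. We write $\cdot F_i$ for multiplication by $F_i$ on $S^\ell\tOm_{\bP^N}(a)$, and $\cdot dF_i^{\{j\}}$ for multiplication by $dF_i$ in the $j$-th factor.

The contraction $dZ_i\mapsto Z_i$ gives the Euler sequence $0\to\Om_X\to\tOm_X\to\cO_X\to0$. It extends to an $\cO_X$-linear derivation $\iota$ of the symmetric algebra. Locally $S^\bullet\tOm_X=(S^\bullet\Om_X)[u]$ and $\iota=\partial/\partial u$, so for $m\gs0$ we get an exact sequence
\begin{equation}\label{Euler}
0\to S^m\Om_X\to S^m\tOm_X\xrightarrow{\ \iota\ }S^{m-1}\tOm_X\to0.
\end{equation}
Let $\Eul_X:S^\ell\Om_X(a)\to S^\ell\tOm_X(a)$ be the inclusion, and let $\iota_j:S^\ell\tOm_X(a)\to S^{\ell-\delta_j}\tOm_X(a)$ be the contraction in the $j$-th factor. The maps induced in cohomology carry the same names.

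\subsection{A resolution by sums of line bundles}

\begin{proposition}\label{Koszul}
Let $\ell\in\bZ^k$ and $a<|\ell|$. Then $H^i(X,S^\ell\tOm_X(a))=0$ for $i<q$, and there is an injection
$$\tva:H^q\big(X,S^\ell\tOm_X(a)\big)\hookrightarrow H^N\big(\bP^N,S^{\ell'}\tOm_{\bP^N}(a-b)\big)$$
whose image is the common kernel of the maps $\cdot F_i$ and $\cdot dF_i^{\{j\}}$. If $a<|\ell|-1$, then $\iota_j\circ\tva=\tva\circ\iota_j$ for all $j$.
\end{proposition}
\begin{proof}
Consider the sheaf of graded algebras $\cA=\bigoplus_{\ell,a}S^\ell\tOm_{\bP^N}(a)$. It has global sections $F_i$ of degree $(0,e_i)$ and $dF_i^{\{j\}}$ of degree $(\delta_j,e_i)$. There are $s=(k+1)c=N-q$ of them, and the quotient of $\cA$ by the ideal they generate is $\bigoplus_{\ell,a}S^\ell\tOm_X(a)$.

Their Koszul complex is the exterior algebra over $\cA$ on symbols $\theta_i,\theta_i^j$ of the same degrees, with
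$$\partial\theta_i=F_i\qquad\text{and}\qquad\partial\theta_i^j=dF_i^{\{j\}}.$$
It resolves this quotient. Indeed, outside $X$ one of the $F_i$ is invertible. Near a point of $X$, trivialize $\cO(1)$ and complete $dF_1,\dots,dF_c$ to a frame of $\tOm_{\bP^N}$. Then $\cA$ is a polynomial ring over $\cO[z,z^{-1}]$, the $dF_i^{\{j\}}$ are some of its variables, and the $F_i$ are a regular sequence of $\cO$. So the $s$ sections form a regular sequence.

The part of degree $(\ell,a)$ is a resolution
$$0\to\cK_s\to\cdots\to\cK_0\to S^\ell\tOm_X(a)\to0,\qquad \cK_s=S^{\ell'}\tOm_{\bP^N}(a-b)\,\Theta,$$
where $\Theta$ is the product of all the symbols. Call $a-|\ell|$ the weight of the degree $(\ell,a)$. A graded piece of $\cA$ of weight $w$ is a sum of copies of $\cO(w)$, and the symbols have weights $e_i$ or $e_i-1$, which are non-negative. So every $\cK_t$ is a sum of line bundles of degree at most $a-|\ell|<0$, and has cohomology only in degree $N$. The hypercohomology spectral sequence therefore gives isomorphisms, functorial in the resolution,
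$$H^i\big(X,S^\ell\tOm_X(a)\big)\cong H_{N-i}\big(H^N(\bP^N,\cK_\bullet)\big).$$
The right-hand side is zero for $i<N-s=q$. For $i=q$ it is the kernel of $\partial:H^N(\cK_s)\to H^N(\cK_{s-1})$, whose components are, up to sign, the maps $\cdot F_i$ and $\cdot dF_i^{\{j\}}$. This defines $\tva$ and identifies its image.

Finally, extend $\iota_j$ from $\cA$ to an even derivation of the Koszul algebra by sending $\theta_i^j$ to $e_i\theta_i$ for each $i$, and the other symbols to $0$. It commutes with $\partial$ by Euler's identity $\iota(dF_i)=e_iF_i$. It kills $\Theta$ because $\theta_i^2=0$. It is therefore a morphism of resolutions which lifts $\iota_j$ on $X$ and equals $\iota_j$ on $\cK_s$. The last assertion follows by functoriality.
\end{proof}

\subsection{Passing to the cotangent bundle}

\begin{lemma}\label{Contraction}
Let $\ell\in\bN^k$ and $a<|\ell|-k$. Then $\Eul_X:H^q(X,S^\ell\Om_X(a))\to H^q(X,S^\ell\tOm_X(a))$ is injective, with image $\bigcap_j\ker\iota_j$.
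\end{lemma}
\begin{proof}
The tensor product of the sequences \eqref{Euler} for $m=\ell_1,\dots,\ell_k$ gives an exact sequence
$$0\to S^\ell\Om_X(a)\to\mathcal C^0\xrightarrow{(\iota_j)}\mathcal C^1\to\cdots\to\mathcal C^k\to0.$$
Here $\mathcal C^0=S^\ell\tOm_X(a)$, and $\mathcal C^t$ is a sum of bundles $S^\mu\tOm_X(a)$ with $|\mu|=|\ell|-t>a$. By Proposition \ref{Koszul}, no $\mathcal C^t$ has cohomology in degree less than $q$. Hence $H^q(X,S^\ell\Om_X(a))$ is the kernel of $H^q(\mathcal C^0)\to H^q(\mathcal C^1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmCohomology}]
Proposition \ref{Koszul} gives $\tva$ and its image. Lemma \ref{Contraction} applies to $(X,\ell,a)$. It also applies to $(\bP^N,\ell',a-b)$, with $N$ in place of $q$, because $b\gs kc$ gives $a-b<|\ell'|-k$. So both vertical maps are injective, and the image of each is the common kernel of the $\iota_j$.

Now $\tva$ commutes with $\iota_j$ and is also injective in degree $(\ell-\delta_j,a)$. Thus $\iota_j\omega=0$ if and only if $\iota_j\tva(\omega)=0$. This says that $\tva(\im\Eul_X)=\im\tva\cap\im\Eul_{\bP^N}$. In particular the injection $\varphi$ factors through $\Eul_{\bP^N}$, which gives the top arrow.
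\end{proof}

\begin{remark}
Up to sign, $\tva$ is the map constructed in \cite{Bro16}. For a suitable ordering $g_1,\dots,g_s$ of our sections, put $\cA_i=\cA/(g_1,\dots,g_i)$. That map is the composite of the connecting maps of the sequences $0\to\cA_{i-1}\xrightarrow{g_i}\cA_{i-1}\to\cA_i\to0$. Splicing them gives a resolution with terms $\cA_{s-t-1}$ in degree $t<s$ and $\cA$ in degree $s$. Taking the coefficient of the product of the last $t$ symbols defines a morphism from the Koszul resolution to this one, and it is the identity in degree $s$.
\end{remark}

\end{document}
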